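\documentclass[a4paper,10pt]{amsart}

\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{addendum}[theorem]{Addendum}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\KK{\mathbb{K}}
\def\ZZ{\mathbb{Z}}
\def\QQ{\mathbb{Q}}
\def\PP{\mathbb{P}}
\def\TT{\mathbb{T}}
\def\AF{\mathbb{A}}
\def\Cl{\operatorname{Cl}}
\def\Pic{\operatorname{Pic}}
\def\Val{\operatorname{Val}}
\def\ord{\operatorname{ord}}
\def\vol{\operatorname{vol}}
\def\tX{\widetilde{X}}

\title[Universality of blown-up weighted projective planes]
{On the universality of blown-up\\ weighted projective planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
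We determine the smooth surfaces that can be obtained by blowing up a
weighted projective plane at a general point, passing to the minimal
resolution and contracting curves. They are precisely the rational
surfaces that are split over $\QQ$. In particular, every blow-up of the
plane at rational points occurs. We give applications to Cox rings,
interpolation and negative curves.
\end{abstract}

\maketitle

\section{Introduction}

We work over an algebraically closed field $\KK$ of characteristic zero.
Given pairwise coprime positive integers $a,b,c$, consider
$$
\tX(a,b,c) \ \to \ X(a,b,c) \ \to \ \PP(a,b,c),
$$
where the second map blows up the point $[1,1,1]$ of the weighted
projective plane and the first one is the minimal resolution of
singularities. So $\tX(a,b,c)$ differs from a smooth toric surface by a
single blow-up. We ask how much geometry this one blow-up can create.

Goto, Nishida and Watanabe~\cite{GNW} showed that the Cox ring
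$\mathcal{R}(X(a,b,c))$ need not be finitely generated, and Castravet and
Tevelev~\cite{CT} deduced the same for $\overline{M}_{0,n}$ with large $n$.
Further examples and criteria are due to Gonz\'alez and Karu~\cite{GK} and
to Hausen, Keicher and Laface~\cite{HKL}, whose paper is our starting
point. Castravet, Laface, Tevelev and Ugaglia~\cite{CLTU} then found toric
surfaces whose blow-up at a general point has a non-polyhedral
pseudoeffective cone. They use special lattice polygons for which the
blow-up contains a curve of genus one and self-intersection zero.

Each of these constructions exhibits a particular feature of rational
surfaces on a blown-up toric surface. Our main result says that whole
surfaces can be prescribed, subject only to an arithmetic restriction.
Call a smooth projective surface \emph{split over $\QQ$} if it is the base
change to $\KK$ of a surface over $\QQ$ that arises from the plane or a
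Hirzebruch surface by successively blowing up rational points. We say
that $X$ \emph{dominates} $Y$ if there is a birational morphism $X \to Y$.

\begin{theorem}
\label{thm:main}
For a smooth projective surface $Y$, the following statements are
equivalent.
\begin{enumerate}
\item[(i)]
The surface $Y$ is split over $\QQ$.
\item[(ii)]
Some $\tX(a,b,c)$ dominates $Y$.
\item[(iii)]
The blow-up of some projective toric surface at a point of its open orbit
dominates $Y$.
\end{enumerate}
Moreover, if these hold, then for all sufficiently large $m$ with
$m \equiv 3 \bmod 4$ and $m \not\equiv 4 \bmod 19$, one can take in~(ii)
the weights
\begin{gather*}
a \ = \ 2m^3+2m^2+3m-1,
\qquad
b \ = \ \tfrac{1}{2}(m^4+2m^3+3m^2+m+1),
\\
c \ = \ 3m^3+3m^2+2m-1.
\end{gather*}
\end{theorem}

Thus one explicit series of weighted projective planes accounts for all
configurations of rational points in the plane, of any size and in any
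position. The theorem is a universality statement in the spirit of
Belyi's theorem~\cite{Be} and of Vakil's Murphy's law~\cite{Va}. The
phenomenon is not confined to a thin set of weights.

\begin{addendum}
\label{add:density}
If $Y$ is split over $\QQ$, then the triples $a,b,c$ such that
$\tX(a,b,c)$ dominates $Y$ have positive lower density in $\ZZ_{>0}^3$.
\end{addendum}

We turn to the applications. The first one shows that describing the Cox
rings of all the $\tX(a,b,c)$ includes describing those of all blow-ups of
the plane at rational points. For a polygon $\Delta$ and an integer $\mu$,
let $L_\Delta(\mu)$ be the space of Laurent polynomials in two variables
with exponents in $\Delta$ that vanish to order at least $\mu$ at $(1,1)$.
A surface has \emph{bounded negativity} if the self-intersection numbers
of its irreducible curves are bounded from below.

\begin{corollary}
\label{cor:cox}
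\leavevmode
\begin{enumerate}
\item[(i)]
Let $Y$ be split over $\QQ$. Then there is an $\tX = \tX(a,b,c)$ such that
$\mathcal{R}(Y)$ is a Veronese subalgebra of $\mathcal{R}(\tX)$ and the
effective, semiample and nef cones of $Y$ are linear sections of those
of~$\tX$.
\item[(ii)]
Given $p_1,\ldots,p_k \in \PP^2(\QQ)$, there is one birational map
$\TT^2 \dashrightarrow \PP^2$ that turns every linear system of plane
curves with assigned degree and assigned multiplicities at the $p_i$ into
a system $L_\Delta(\mu)$, up to fixed components.
\item[(iii)]
Bounded negativity holds for all surfaces split over $\QQ$ if and only if
it holds for all $\tX(a,b,c)$.
\end{enumerate}
\end{corollary}

The second application concerns negative curves. Let $f$ be an irreducible
Laurent polynomial with Newton polygon $\Delta$ and multiplicity $\mu$ at
$(1,1)$. Following Laface and Ugaglia~\cite{LU}, one says that $f$ defines
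an \emph{intrinsic negative curve} if $\vol(\Delta)-\mu^2 < 0$, where
$\vol$ is twice the euclidean area. In this case, $f$ spans
$L_\Delta(\mu)$, so the curve is determined by combinatorial data.
Infinite series and sporadic examples of such curves are collected
in~\cite{GGK,LU}. It turns out that every curve over $\QQ$ of positive
genus with a rational point appears.

\begin{corollary}
\label{cor:curves}
Let $B$ be a smooth, projective, geometrically connected curve of positive
genus over $\QQ$ with $B(\QQ) \ne \emptyset$, and let $k \in \ZZ_{>0}$.
Then there are a lattice polygon $\Delta$ and $\mu \in \ZZ_{>0}$ with
$\vol(\Delta)-\mu^2 \le -k$ such that $L_\Delta(\mu)$ is spanned by an
irreducible polynomial with Newton polygon $\Delta$ whose zero set is
birational to $B$ over $\KK$.
\end{corollary}

Our results concern the resolution $\tX(a,b,c)$. They do not decide which
of the singular surfaces $X(a,b,c)$ are Mori dream surfaces, nor whether
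each of them contains a second negative curve. For instance, the case
$X(9,10,13)$ from~\cite{HKL,GGK} is not settled here.

The proof of Theorem~\ref{thm:main} passes through blow-ups of the plane at
points on three concurrent lines and at one further point.
Section~\ref{sec:lines1} shows that these surfaces dominate all split
ones. In Section~\ref{sec:lines2}, Cremona transformations create any
rational configuration on the three lines out of a very degenerate one,
while a central symmetry keeps the further point under control.
Section~\ref{sec:proof} uses a Belyi polynomial to find the degenerate
configuration on $\tX(a,b,c)$.

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Three concurrent lines I}
\label{sec:lines1}

In this section we introduce the auxiliary surfaces and show that they
dominate every split surface, see Proposition~\ref{prop:lines}. Since many
infinitely near points are involved, we compare surfaces by means of
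valuations.

For a smooth projective surface $Z$, let $\Val(Z)$ be the set of
valuations of $\KK(Z)$ given by its prime divisors. If a birational map
$Z \dashrightarrow Y$ of smooth projective surfaces is undefined at a
point, then its inverse contracts a curve to that point,
see~\cite[Lemma~II.10]{Bea}. Hence, identifying the function fields, the
map is a morphism if $\Val(Y) \subseteq \Val(Z)$, and it is an isomorphism
if equality holds.

\begin{remark}
\label{rem:val}
We write $\nu_{f,g}(i,j)$ for the monomial valuation that gives weight $i$
to $f$ and weight $j$ to $g$, where $i,j$ are coprime. The following
standard facts will be used throughout.
\begin{enumerate}
\item[(i)]
Let $f,g$ be local parameters at a point and $i,j \ge 0$. Then
$\nu = \nu_{f,g}(i,j)$ does not change if $f$ and $g$ are multiplied by
units. For $i,j>0$, it does not change if $f,g$ are replaced by local
parameters $f,g'$ with $\nu(g') \ge j$.
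\item[(ii)]
In the setting of~(i), blow up the point and then $k-1$ times the point
where the latest exceptional curve meets the strict transform of $V(f)$.
We call this the \emph{chain of length $k$ along $V(f)$}. Its exceptional
valuations are $\nu_{f,g}(l,1)$ with $1 \le l \le k$. Blowing up the common
point of the curves with weights $(k-1,1)$ and $(k,1)$ gives
$\nu_{f,g}(2k-1,2)$.
\item[(iii)]
If the function field is $\KK(f,g)$, then $i,j$ may have any signs. For
$l \in \ZZ$, the valuation $\nu_{f,g}(1,l)$ sends $\sum h_kg^k$, where
$h_k \in \KK(f)$, to the minimum of the numbers $\ord_0(h_k)+kl$. It
depends on $f$ only through the place $f=0$ of $\KK(f)$. For
$h,h' \in \KK(f)$ with $h \ne 0$, we have
$$
\nu_{f,g}(1,l) \ = \ \nu_{f,\,hg+h'}(1,\,l+\ord_0(h))
\quad\text{if}\quad
\ord_0(h') \ \ge \ l+\ord_0(h).
$$
\item[(iv)]
If $f \colon Z \to \PP^1$ is a non-constant morphism, then $\Val(Z)$
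contains all divisorial valuations that are trivial on $\KK(f)$.
\end{enumerate}
\end{remark}

Consider $\PP^2$ with affine coordinates $t,z$ and origin $O$. The lines
$L_\pm = \{z = \pm 1\}$ and the line at infinity $L_\infty$ meet in
$T = [1,0,0]$. For $\alpha,\gamma \in \QQ$, set
$$
P_\alpha^{\pm} \ := \ \pm(\alpha,1) \ \in \ L_\pm,
\qquad\qquad
Q_\gamma \ := \ [\gamma,1,0] \ \in \ L_\infty .
$$
We will also use the functions
$$
x \ := \ \frac{t}{z},
\qquad\qquad
y \ := \ \frac{z-1}{z+1}.
$$

\begin{definition}
\label{def:config}
A \emph{configuration} is a pair of non-empty lists
$A = (\alpha_1,\ldots,\alpha_p)$ and $\Gamma = (\gamma_1,\ldots,\gamma_q)$
of rational numbers. We write $A(\alpha)$ and $\Gamma(\gamma)$ for the
number of occurrences of a value. A configuration defines three surfaces.
\begin{enumerate}
\item[(i)]
The surface $Z(A,\Gamma)$ arises from $\PP^2$ by blowing up $T$, the chains
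of length $A(\alpha)$ at $P_\alpha^{\pm}$ along $L_\pm$, and the chains of
length $\Gamma(\gamma)$ at $Q_\gamma$ along $L_\infty$.
\item[(ii)]
The surface $Z^\circ(A,\Gamma)$ is the blow-up of $Z(A,\Gamma)$ at $O$.
\item[(iii)]
The surface $Z^*(A,\Gamma)$ is the one-point blow-up of $Z(A,\Gamma)$ with
exceptional valuation $\nu_{1/z,\,x-\gamma_q}(2k-1,2)$, where
$k = \Gamma(\gamma_q)$.
\end{enumerate}
\end{definition}

\begin{proposition}
\label{prop:lines}
Every surface split over $\QQ$ is dominated by some $Z^\circ(A,\Gamma)$.
\end{proposition}

We need two lemmas. The first one is Noether's classical method of removing
infinitely near points; the statement without the rationality condition
also appears in~\cite{Rou}. The second one is the finite difference trick
known from the easier Waring problem~\cite{Wr}.

\begin{lemma}
\label{lem:distinct}
Every surface $Y$ split over $\QQ$ is dominated by a blow-up of $\PP^2$ at
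distinct rational points.
\end{lemma}

\begin{proof}
A Hirzebruch surface dominates $\PP^2$ after blowing up suitable toric
fixed points. Performing those of these blow-ups that $Y$ lacks, we may
assume that there is a sequence $Y \to \PP^2$ of blow-ups at rational
points. Let $n$ be the number of its fundamental points in $\PP^2$. We use
induction on $\rho(Y)-1-n \ge 0$, where $\rho$ is the Picard number. If
this number is zero, we are done.

Otherwise, $Y \to \PP^2$ factors through the blow-up $S$ of a point $p$ in
such a way that $Y \to S$ has a fundamental point on the exceptional curve.
Then $Y \to S$ has at least $n$ fundamental points. Choose rational points
$p',p''$ forming a triangle with $p$ whose sides have strict transforms in
$S$ that avoid these fundamental points. Let $Y'$ and $S'$ be the blow-ups
of $Y$ and $S$ at $p',p''$. Composing $Y' \to S'$ with the contraction of
the three sides gives a morphism $Y' \to \PP^2$ with at least $n+3$
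fundamental points. As $\rho(Y') = \rho(Y)+2$, the induction hypothesis
applies to $Y'$.
\end{proof}

\begin{lemma}
\label{lem:waring}
Let $P \in \QQ[f]$ be monic of degree $D \ge 1$. Then there is an
$R \in \QQ(f)$, all of whose zeros and poles lie in $\PP^1(\QQ)$, such that
$P-R$ is regular at $f = \infty$.
\end{lemma}

\begin{proof}
Let $G \subseteq \QQ[[s]]^*$ be the subgroup generated by all
$1-\lambda s$ with $\lambda \in \QQ$. Take $h_1,\ldots,h_k \in \QQ$ and
set $h_I := \sum_{i \in I} h_i$ for $I \subseteq \{1,\ldots,k\}$. The sum
$\sum_I (-1)^{k-|I|}h_I^j$ vanishes for $j<k$ and equals
$k!\,h_1\cdots h_k$ for $j=k$. Taking logarithms, we obtain
$$
\prod_I (1-h_Is)^{(-1)^{k-|I|}}
\ \equiv \
1-(k-1)!\,h_1\cdots h_k\,s^k
\mod s^{k+1}.
$$
The coefficient of $s^k$ can be any rational number. Correcting one
coefficient after the other, we find $U \in G$ with
$U \equiv s^DP(1/s) \bmod s^D$. Now take $R := f^DU(1/f)$.
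\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lines}]
The functions $x,y$ define a morphism from the blow-up of $\PP^2$ at $O$
and $T$ to $\PP^1 \times \PP^1$, which contracts only the line $z=0$. It
maps $L_+,L_-,L_\infty$ to the lines $y = 0,\infty,1$ and
$P_\alpha^+,P_\alpha^-,Q_\gamma$ to $(\alpha,0)$, $(\alpha,\infty)$,
$(\gamma,1)$. Thus, $\Val(Z^\circ(A,\Gamma))$ contains
$\Val(\PP^1 \times \PP^1)$ as well as
\begin{equation}
\label{eq:available}
\nu_{x-\alpha,\,y}(1,l), \quad |l| \le A(\alpha),
\qquad\qquad
\nu_{x-\gamma,\,y-1}(1,l), \quad 0 \le l \le \Gamma(\gamma).
\end{equation}

By Lemma~\ref{lem:distinct}, it suffices to treat the blow-up $Y$ of a plane
at distinct rational points. Choose affine coordinates $f,g$ over $\QQ$ in
which these points are $(f_i,g_i)$ with pairwise different $f_i$. Choose a
monic $P \in \QQ[f]$ of degree $D \ge 1$ with $P(f_i) = g_i$, and let $R$ be
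as in Lemma~\ref{lem:waring}. Fix $f_0 \in \QQ$ different from the $f_i$
and from the zeros and poles of $R$. We identify $\KK(f,g)$ with $\KK(x,y)$
via
$$
x \ = \ \frac{1}{f-f_0},
\qquad\qquad
y \ = \ \frac{P-g}{R}.
$$

The prime divisors of $Y$ on which $f$ is non-constant belong to
$\Val(\PP^1 \times \PP^1)$. The remaining ones are the lines $f = \lambda$,
the exceptional curves and the line at infinity. The first two types are
given by $\nu_{f-\lambda,\,P-g}(1,e)$, where $e=0$, or $e=1$ and
$\lambda = f_i$. By Remark~\ref{rem:val}~(iii), this equals
$$
\nu_{f-\lambda,\,y}(1,\,e-\ord_\lambda(R)).
$$
If the second weight is zero, this is a fiber of $\PP^1 \times \PP^1$.
Otherwise, $\lambda$ is one of finitely many rational numbers different from
$f_0$, and we have a valuation of the first kind in~\eqref{eq:available},
with $\alpha = 1/(\lambda-f_0)$. Finally, we have $y-1 = (P-R-g)/R$, where
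$P-R$ is regular and $R$ has a pole of order $D$ at infinity. So the line at
infinity is given by
$$
\nu_{1/f,\,g}(1,-1) \ = \ \nu_{x,\,y-1}(1,D-1).
$$
Consequently, $\Val(Y) \subseteq \Val(Z^\circ(A,\Gamma))$ holds for suitable
lists $A$ and $\Gamma$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Three concurrent lines II}
\label{sec:lines2}

We now show that a single series of configurations is enough, see
Proposition~\ref{prop:game}. It is well known that quadratic transformations
preserving three concurrent lines act by affine maps on the parameters of
the points on these lines; see for example~\cite[Sec.~4]{Di}. We use those
that commute with the symmetry $(t,z) \mapsto (-t,-z)$. This allows us to
keep track of the last blow-up in Definition~\ref{def:config}.

\begin{definition}
Let $(A,\Gamma)$ be a configuration, fix indices $i,j$ and set
$\delta := \gamma_j-\alpha_i$. The \emph{move} of $\alpha_i$ with
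\emph{center} $\gamma_j$ leads to the configuration $(A',\Gamma')$ with
$$
\alpha_i' \ = \ \alpha_i+2\delta,
\qquad\qquad
\gamma_k' \ = \ \gamma_k+\delta \quad\text{for } k \ne j,
$$
all other entries being unchanged.
\end{definition}

\begin{proposition}
\label{prop:move}
Let $(A',\Gamma')$ arise from $(A,\Gamma)$ by a move as above with
$\delta \ne 0$, and let $\gamma_q$ be the last entry of $\Gamma$.
\begin{enumerate}
\item[(i)]
If $j \ne q$, then $Z^*(A,\Gamma) \cong Z^*(A',\Gamma')$.
\item[(ii)]
If $j = q$ and $\Gamma(\gamma_q) = 1$, then
$Z^*(A,\Gamma) \cong Z^\circ(A',\Gamma')$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $\gamma := \gamma_j$ and set
$$
u \ := \ t-\gamma z,
\qquad\qquad
s \ := \ \frac{u}{z} \ = \ x-\gamma.
$$
The blow-up $S$ of $\PP^2$ at $Q_\gamma$ is ruled by $u$. It has the fiber
coordinate $y$ over $u \ne \infty$ and the fiber coordinate $s$ over
$u \ne 0$. The fiber $u = \infty$ is $L_\infty$, and $T$ is its point
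$s = \infty$.

We describe $Z(A,\Gamma) \to S$ fiber by fiber. For $\lambda \in \KK$, the
components of the fiber $u = \lambda$ of $Z(A,\Gamma)$ are
\begin{equation}
\label{eq:fiber}
\nu_{u-\lambda,\,y}(1,l),
\qquad
-A(\gamma-\lambda) \ \le \ l \ \le \ A(\gamma+\lambda).
\end{equation}
Over $u = \infty$, we blow up $T$ and, at each point $s = s_0$, the chain
along $L_\infty$ whose length $n(s_0)$ is the number of indices $k \ne j$
with $\gamma_k-\gamma = s_0$. Indeed, we have $1/z = s/u$. So $1/z$ and
$1/u$ agree up to a unit for $s_0 \ne 0$, whereas for $s_0=0$ we have
$\nu_{1/z,\,s}(l,l') = \nu_{1/u,\,s}(l-l',l')$. For the same reason, if
$j \ne q$, then the additional valuation of $Z^*(A,\Gamma)$ is
\begin{equation}
\label{eq:marked}
\nu_{1/u,\,s-s_0}(2n(s_0)-1,\,2),
\qquad
s_0 \ = \ \gamma_q-\gamma,
\quad
n(s_0) \ \ge \ 1.
\end{equation}

Define new generators $t',z'$ of the function field by
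$$
y' \ := \ y\,\frac{u-\delta}{u+\delta},
\qquad
z' \ := \ \frac{1+y'}{1-y'},
\qquad
t' \ := \ u+\gamma z',
$$
and form $Z(A',\Gamma')$ with respect to them. Since $\gamma'_j = \gamma$,
this surface has an analogous description over a ruled surface $S'$, with
the same function $u$ and the fiber coordinates $y'$ and $s' := u/z'$.
By Remark~\ref{rem:val}~(iv), we only have to compare fiber components.

Passing from $y$ to $y'$ raises the weight $l$ in~\eqref{eq:fiber} by one
for $\lambda = \delta$, lowers it by one for $\lambda = -\delta$ and leaves
it unchanged otherwise. This matches the passage from $A$ to $A'$, which
replaces one entry $\gamma-\delta$ with $\gamma+\delta$. For the fiber at
infinity, we use $y = (u-s)/(u+s)$ and compute
$$
s' \ = \ \frac{s+\delta}{1+\delta s u^{-2}}.
$$
Thus, $S \dashrightarrow S'$ is an isomorphism over a neighborhood of
$u = \infty$, and on $L_\infty$ it is the translation by $\delta$. It fixes
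$T$ and carries the chains prescribed by $\Gamma$ to those prescribed by
$\Gamma'$. We conclude $Z(A,\Gamma) \cong Z(A',\Gamma')$.

We prove~(i). Near the point $s = s_0$ of $L_\infty$, we have
$$
s'-(s_0+\delta) \ \equiv \ s-s_0 \mod u^{-2}.
$$
The valuation~\eqref{eq:marked} is at least two on $u^{-2}$. By
Remark~\ref{rem:val}~(i), it therefore equals the additional valuation of
$Z^*(A',\Gamma')$.

We prove~(ii). Here, $Z^*(A,\Gamma)$ is obtained by blowing up the point
where the exceptional curve of $S \to \PP^2$ meets the fiber $u=0$. This is
the point $(u,y) = (0,1)$. As $\delta \ne 0$, the map
$S \dashrightarrow S'$ is an isomorphism near $u=0$. It sends our point to
$(u,y') = (0,-1)$, which is the origin $t'=z'=0$.
\end{proof}

For $r \ge 2$ and $m := 4r-1$, consider the configuration
$$
A_m \ := \ (\underbrace{0,\ldots,0}_{m}),
\qquad\qquad
\Gamma_m \ := \ (2,\underbrace{-m,\ldots,-m}_{r}).
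$$

\begin{proposition}
\label{prop:game}
Let $(A_0,\Gamma_0)$ be any configuration. Then $Z^*(A_m,\Gamma_m)$
dominates $Z^\circ(A_0,\Gamma_0)$ for all sufficiently large $m = 4r-1$.
\end{proposition}

\begin{proof}
Rescaling $t$, we may assume that all entries of $A_0$ and $\Gamma_0$ lie in
$4\ZZ$. Let $N$ be the length of $\Gamma_0$. Treating the two parities of
$r$ separately and appending a zero to $\Gamma_0$ for one of them, we may
assume that $r-N$ is even. Fix $0 \ne \varepsilon \in 4\ZZ$ such that
$2\varepsilon$ does not occur in $\Gamma_0$.

We apply moves to $(A_m,\Gamma_m)$ and always write $(A,\Gamma)$ for the
current configuration. The last entry $\gamma_q$, where $q = r+1$, will be
the center of the final move only. Before that, a difference
$\gamma_j-\gamma_q$ changes only when $\gamma_j$ is the center, and then it
changes by $-\delta$.

\medskip
\noindent
\emph{Step 1.}
We build up a stock of zeros and fours in $A$. Move $2r-1$ zeros with center
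$\gamma_1 = 2$. They turn into fours, and $\gamma_2,\ldots,\gamma_q$ become
$-1$. Move one zero with center $\gamma_2$; this gives
$\Gamma = (1,-1,-2,\ldots,-2)$. Then move four zeros with center $\gamma_1$.
Now $A$ contains $2r-5$ zeros and $2r-1$ fours, and we have
$$
\Gamma \ = \ (1,3,2,\ldots,2).
$$

\medskip
\noindent
\emph{Step 2.}
We separate the superfluous entries of $\Gamma$ from $\gamma_q$. Suppose
that $\gamma_1 = 1$ and $\gamma_j = \gamma_{j+1} = \gamma_q = 2$ hold, where
$j+1<q$. Perform the following moves in the given order.
$$
\begin{array}{lcccc}
\text{entries of } A & \text{center} & \delta
& \text{new } \gamma_1 & \text{new } \gamma_q
\\
\hline
0 \mapsto 4 & \gamma_j & 2 & 3 & 4
\\
4 \mapsto 2, \text{ twice} & \gamma_1 & -1 & 3 & 2
\\
4 \mapsto 0 & \gamma_{j+1} & -2 & 1 & 0
\\
0 \mapsto 2, \text{ twice} & \gamma_1 & 1 & 1 & 2
\end{array}
$$
This consumes two zeros and two fours, restores $\gamma_1$ and $\gamma_q$,
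and leaves $\gamma_j-\gamma_q = -2$ and $\gamma_{j+1}-\gamma_q = 2$. We
treat the $r-2-N$ entries $\gamma_3,\ldots,\gamma_{q-N-1}$ in pairs in this
way. Afterwards, $A$ still contains at least $r-3$ zeros and at least $r-3$
fours, and we have
$$
\gamma_1 \ = \ 1,
\qquad
\gamma_2 \ = \ 3,
\qquad
\gamma_{q-N} \ = \ \ldots \ = \ \gamma_q \ = \ 2.
$$

\medskip
\noindent
\emph{Step 3.}
We produce the prescribed values. Take out of the stock one zero for each
entry of $A_0$, and one spare zero; we call these entries \emph{reserved}.
Moving a zero or a four from the stock with center $\gamma_1$ translates
$\gamma_2,\ldots,\gamma_q$ simultaneously: by $1$ or $-3$ if $\gamma_1 = 1$,
and by $3$ or $-1$ if $\gamma_1 = 3$. In both cases, we can thus translate
$\gamma_2,\ldots,\gamma_q$ by any integer without changing $\gamma_1$ or the
reserved entries.

For a reserved entry $\alpha_i$ and $1<j<q$, we obtain two operations.
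\begin{itemize}
\item
If $\gamma_1 = 1$, translate so that $\gamma_j = \alpha_i+2$ and move
$\alpha_i$ with center $\gamma_j$. This adds $4$ to $\alpha_i$, subtracts
$2$ from $\gamma_j-\gamma_q$ and leaves $\gamma_1 = 3$.
\item
If $\gamma_1 = 3$, translate so that $\gamma_j = \alpha_i-2$ and move
$\alpha_i$ with center $\gamma_j$. This subtracts $4$ from $\alpha_i$, adds
$2$ to $\gamma_j-\gamma_q$ and leaves $\gamma_1 = 1$.
\end{itemize}
The other reserved entries and the differences $\gamma_k-\gamma_q$ with
$k \ne 1,j$ are not affected. We apply the first and then the second
operation, and let the spare entry and $\gamma_2$ absorb all changes except
the desired one. In this way, we can change any non-spare reserved entry by
$\pm 4$, or any difference $\gamma_j-\gamma_q$ with $q-N \le j<q$ by
$\pm 2$. Repeating this and translating once more, we achieve that $A_0$ is a
sublist of $A$ and that
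$$
\gamma_1 \ = \ 1,
\qquad
(\gamma_{q-N}+\varepsilon,\ldots,\gamma_{q-1}+\varepsilon) \ = \ \Gamma_0,
\qquad
\gamma_q \ = \ \varepsilon.
$$
The initial values of the entries used in this step do not depend on $r$,
and so neither does the number of moves. Hence, for large $r$, the stock is
sufficient and still contains a zero at the end.

\medskip
\noindent
\emph{Step 4.}
The value $\gamma_q$ now occurs only once in $\Gamma$. Indeed,
$\gamma_j-\gamma_q$ is odd for $j = 1,2$, equals $\pm 2$ for the indices
treated in Step~2, and is non-zero for $q-N \le j<q$ by the choice of
$\varepsilon$. Move a zero from the stock with center $\gamma_q$. The
resulting configuration $(A',\Gamma')$ contains $A_0$ and $\Gamma_0$ as
sublists. By Proposition~\ref{prop:move}, we obtain
$$
Z^*(A_m,\Gamma_m)
\ \cong \
Z^*(A,\Gamma)
\ \cong \
Z^\circ(A',\Gamma')
\ \to \
Z^\circ(A_0,\Gamma_0),
$$
where the last map is a birational morphism.
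\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

The remaining task is to dominate $Z^*(A_m,\Gamma_m)$ by some $\tX(a,b,c)$.
Let $\Sigma_0$ be the fan of the del Pezzo surface of degree six, with
primitive generators $\pm(1,0)$, $\pm(0,1)$ and $\pm(1,-1)$. The linear maps
$$
\iota_1(i,j) \ := \ (i,j),
\qquad
\iota_2(i,j) \ := \ (j,-i-j),
\qquad
\iota_3(i,j) \ := \ (-i-j,i)
$$
send the positive quadrant onto three pairwise non-adjacent maximal cones
$\tau_1,\tau_2,\tau_3$ of~$\Sigma_0$. Given a primitive vector $v$ in the
interior of $\tau_k$, we repeatedly subdivide the cone having $v$ in its
interior at the sum of its two primitive generators, until $v$ appears. We
call the sequence of inserted vectors the \emph{path} to~$v$.

\begin{lemma}
\label{lem:paths}
For $k=1,2,3$, let $v_k$ be a primitive vector in the interior of $\tau_k$.
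If $v_1,v_2,v_3$ generate $\ZZ^2$, then they define the fan of $\PP(a,b,c)$
with the pairwise coprime weights
$$
a \ = \ |\det(v_2,v_3)|,
\qquad
b \ = \ |\det(v_3,v_1)|,
\qquad
c \ = \ |\det(v_1,v_2)|.
$$
The fan of its minimal resolution arises from $\Sigma_0$ by inserting the
three paths.
\end{lemma}

\begin{proof}
In a metric that makes the hexagon regular, the consecutive angles between
the $v_k$ are smaller than $\pi$. So the $v_k$ positively span the plane and
satisfy $av_1+bv_2+cv_3 = 0$. As they generate $\ZZ^2$, we have
$\gcd(a,b,c) = 1$. As they are primitive, a prime dividing two of the
weights would divide the third. This gives the first assertion.

The invariant curves of $\Sigma_0$ and the inserted curves all start out as
$(-1)$-curves. Each of them, except for those of $v_1,v_2,v_3$, contains the
center of a later blow-up. So the resulting smooth toric surface maps to
$\PP(a,b,c)$ without contracting a $(-1)$-curve.
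\end{proof}

\begin{proposition}
\label{prop:toric}
Let $m = 4r-1$ with $r \ge 2$ and $m \not\equiv 4 \bmod 19$. Then the weights
$a,b,c$ displayed in Theorem~\ref{thm:main} are pairwise coprime and
$\tX(a,b,c)$ dominates $Z^*(A_m,\Gamma_m)$.
\end{proposition}

\begin{proof}
Set $d := m+2$. We consider the three paths given by applying
$\iota_1,\iota_2,\iota_3$ to the following three rows, respectively:
\begin{equation}
\label{eq:paths}
\begin{array}{l}
(1,1),\ldots,(1,m+1),\ (2,2m+1),\ldots,(m,m^2+1),
\\[.5ex]
(1,1),(1,2),(1,3),\ (2,5),\ldots,(m,3m-1),
\\[.5ex]
(1,1),\ldots,(1,d+1),\ (2,2d+1),\ldots,(r,rd+1),\ (2r-1,(2r-1)d+2).
\end{array}
\end{equation}
Their end points are
$$
v_1 = (m,\,m^2+1),
\quad
v_2 = (3m-1,\,1-4m),
\quad
v_3 = \left(-\tfrac{(m+1)^2}{2},\,\tfrac{m-1}{2}\right).
$$
The three determinants of Lemma~\ref{lem:paths} are the weights $a,b,c$ of
the theorem. We have $3a-2c = 5m-1$, and modulo $5m-1$ we have
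$125a \equiv -38$ and $125c \equiv -57$. Hence a common prime factor of $a$
and $c$ equals $19$ and forces $m \equiv 4 \bmod 19$. So $a$ and $c$ are
coprime, the $v_k$ generate $\ZZ^2$, and Lemma~\ref{lem:paths} describes
$\tX := \tX(a,b,c)$.

Next we map $\tX$ onto $\PP^1 \times \PP^1$. Let $\chi_1,\chi_2$ be the
standard characters of the torus and $\chi_3 := (\chi_1\chi_2)^{-1}$. We
introduce generators $w,\xi$ of the function field by
$$
\chi_1 \ = \ w(1-\xi),
\qquad
\chi_2 \ = \ \frac{-\xi}{(1-\xi)(1-w)},
\qquad
\chi_3 \ = \ \frac{w-1}{w\xi}.
$$
With $\zeta := 1/(1-\xi)$, these formulae and their inverses read
$$
\chi_1 \ = \ \frac{w}{\zeta},
\quad
\chi_2 \ = \ \frac{1-\zeta}{1-w},
\qquad\qquad
\zeta \ = \ \frac{\chi_2-1}{\chi_1\chi_2-1},
\quad
w \ = \ \chi_1\zeta.
$$
They identify the subset $\chi_1,\chi_2,\chi_3 \ne 1$ of the torus with the
complement in $\PP^1 \times \PP^1$ of the curve $w = \zeta$ and the six lines
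$w,\xi = 0,1,\infty$. Along $w = \zeta$, the functions $\chi_1-1$ and
$\chi_2-1$ vanish to order one and have non-constant ratio. So this curve is
the exceptional curve over the unit element of the torus. At the points
$(w,\xi) = (0,0)$, $(1,1)$, $(\infty,\infty)$, we use the local parameters
\begin{equation}
\label{eq:params}
(w,\ \xi),
\qquad
(1-w,\ 1-\xi),
\qquad
(1/w,\ 1/\xi).
\end{equation}
Up to units, these are $(\chi_1,\chi_2)$, $(\chi_3,\chi_1)$ and
$(\chi_2,\chi_3)$. Thus, the monomial valuation with weights $i,j \ge 0$ in
the $k$-th pair is the toric valuation given by $\iota_k(i,j)$. In
particular, the six lines correspond to the rays of $\Sigma_0$. Altogether,
$\Val(\tX)$ contains $\Val(\PP^1 \times \PP^1)$ and the monomial valuations
with the weights~\eqref{eq:paths} in the parameters~\eqref{eq:params}.

Now we pass to the plane. Consider the Belyi polynomial $\varphi \in \QQ[w]$
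of degree $d$ determined by
$$
\varphi' \ = \ \kappa\, w^{m-1}(1-w)^2, \quad \kappa \in \QQ^*,
\qquad
\varphi(0) \ = \ 0,
\qquad
\varphi(1) \ = \ 1,
$$
and set
$$
\theta \ := \ \frac{w(1-w)\varphi'}{\varphi-\xi},
\qquad
t \ := \ 2m(1-w)-2\theta,
\qquad
z \ := \ 2w-1.
$$
Then $t,z$ generate the function field, and we form
$Z^* := Z^*(A_m,\Gamma_m)$ with respect to them. The blow-up of $\PP^2$ at
$T$ is ruled by $w$, and its fibers over $w = 0,1,\infty$ are
$L_-,L_+,L_\infty$. It has the fiber coordinate $\theta$ over
$w \ne \infty$ and $\theta/w$ over $w \ne 0$. Over $w \ne 0,1,\infty$, the
substitution $\xi \mapsto \theta$ is invertible, so that $Z^*$ coincides
there with $\PP^1 \times \PP^1$. It remains to show that the components of
the three special fibers of $Z^*$ appear in~\eqref{eq:paths}.

\medskip
\noindent
\emph{The fiber $w=0$.}
With $\eta := \xi/w^m$, we have
$$
\theta \ = \ \frac{\kappa(1-w)^3}{\varphi/w^m-\eta},
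$$
where $\varphi/w^m$ is a polynomial with constant term $\kappa/m$. Thus,
$\eta$ is a fiber coordinate near $L_-$. The point $\eta=0$ of $L_-$ has
$\theta = m$, so it is $P_0^-$. The fiber components are
$\nu_{w,\eta}(1,0)$ and $\nu_{w,\eta}(k,1)$ with $1 \le k \le m$. In the
parameters $w,\xi$, they have the weights $(1,m)$ and $(k,km+1)$.

\medskip
\noindent
\emph{The fiber $w=1$.}
With $\eta := (1-w)^3/(1-\xi)$ and the polynomial
$\psi := (1-\varphi)/(1-w)^3$, we have
$$
\theta \ = \ \frac{\kappa\, w^m\eta}{1-\psi\eta}.
$$
Thus, $\eta$ is a fiber coordinate near $L_+$, and the point $\eta=0$ of
$L_+$ is $P_0^+$. In the parameters $1-w,1-\xi$, the fiber components have
the weights $(1,3)$ and $(k,3k-1)$ with $1 \le k \le m$.

\medskip
\noindent
\emph{The fiber $w=\infty$.}
With $\eta := w^d/\xi$, we have
$$
\frac{\theta}{w}
\ = \
\frac{w^{-d}(1-w)\varphi' \cdot \eta}{w^{-d}\varphi \cdot \eta-1}.
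$$
At $w = \infty$, this becomes $-d\lambda\eta/(\lambda\eta-1)$, where
$\lambda$ is the leading coefficient of $\varphi$. Thus, $\eta$ is a fiber
coordinate near $L_\infty$. On $L_\infty$, we have $x = -m-\theta/w$. So
$\eta=0$ is the point $Q_{-m}$ and $\eta = \infty$ is the point $Q_2$. In
the parameters $1/w,1/\xi$, the line $L_\infty$ has the weights $(1,d)$, the
curve over $Q_2$ has $(1,d-1)$ and the chain over $Q_{-m}$ has $(k,kd+1)$
with $1 \le k \le r$. Since $r \ge 2$, the additional blow-up of $Z^*$ is
centered at the common point of the last two curves of this chain. It gives
$(2r-1,(2r-1)d+2)$.

\medskip
\noindent
All these weights occur in the corresponding rows of~\eqref{eq:paths}. We
conclude that $\Val(Z^*) \subseteq \Val(\tX)$ holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We show that~(i) implies~(ii) with the stated weights. For large $m$ as in
the theorem, Propositions~\ref{prop:toric}, \ref{prop:game}
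and~\ref{prop:lines} provide birational morphisms
$$
\tX(a,b,c)
\ \to \
Z^*(A_m,\Gamma_m)
\ \to \
Z^\circ(A_0,\Gamma_0)
\ \to \
Y.
$$
The implication ``(ii)$\Rightarrow$(iii)'' holds because the minimal
resolution of $\PP(a,b,c)$ is toric.

We turn to ``(iii)$\Rightarrow$(i)''. After resolving the toric surface and
translating the point to the unit element, we may assume that $Y$ is
dominated by $S_\KK$, where $S$ is a smooth projective rational surface over
$\QQ$ such that $\Pic(S) \to \Pic(S_\KK)$ is surjective. A $(-1)$-curve on
$S_\KK$ is the only member of its linear system and hence is defined over
$\QQ$. Its contraction is then defined over $\QQ$ and is the blow-up of a
rational point. By pushing forward divisors, the contracted surface inherits
the surjectivity of the map on Picard groups.

We contract $(-1)$-curves until we reach $Y$, and continue until we reach a
$\QQ$-form of $\PP^2$ or of a Hirzebruch surface. In the first case, the
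class of a line gives an isomorphism with $\PP^2_\QQ$. In the second case,
the class of a fiber gives a morphism to $\PP^1_\QQ$, and the class of a
section identifies this morphism with the projectivization of a vector
bundle. So the form is the standard one and $Y$ is split over $\QQ$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Applications}
\label{sec:appl}

For the density statement we use Ekedahl's sieve~\cite{Ek} in the following
form. If $V \subseteq \AF^n_\ZZ$ is closed of codimension at least two, then
the upper density of the integer vectors that reduce into $V$ modulo some
prime bigger than $M$ tends to zero as $M \to \infty$.

\begin{proof}[Proof of Addendum~\ref{add:density}]
Choose $m$ such that the surface $\tX$ of Proposition~\ref{prop:toric}
dominates $Y$. For $k=1,2,3$, choose a maximal cone of its smooth fan that
contains $v_k$, and a closed disc $D_k$ in the interior of this cone. The
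path to any primitive vector $v_k' \in ND_k$, where $N>0$, starts with the
path to $v_k$. Hence, if $v_1',v_2',v_3'$ generate $\ZZ^2$, then
Lemma~\ref{lem:paths} gives weights $a',b',c'$ of size $O(N^2)$ such that
$\tX(a',b',c')$ dominates $\tX$, and thus $Y$.

Let $V \subseteq \AF^6_\ZZ$ be the locus of triples of vectors that have rank
at most one or contain a zero vector. An integer triple consists of primitive
vectors generating $\ZZ^2$ if and only if it avoids $V$ modulo every prime.
The locus $V$ has codimension two, and modulo a prime $\ell$ it has
$O(\ell^4)$ points and misses $(v_1,v_2,v_3)$. By the Chinese remainder
theorem and the sieve, the number of suitable triples in
$ND_1 \times ND_2 \times ND_3$ is at least a positive constant times $N^6$
for large $N$.

Two such triples with the same weights differ by an element of
$\mathrm{GL}_2(\ZZ)$ that carries a pair from $D_1 \times D_2$ to another
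such pair. These pairs form a compact set of bases of the real plane. So the
number of such elements is bounded independently of $N$, and the assertion
follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cox}]
Let $\pi \colon \tX \to Y$ be as in Theorem~\ref{thm:main}. The pullback
$\pi^*$ embeds $\Cl(Y)$ into $\Cl(\tX)$ and identifies the spaces of global
sections of $D$ and $\pi^*D$. Moreover, $D$ is semiample or nef if and only
if $\pi^*D$ is. This gives~(i).

For~(ii), let $Y$ be the blow-up of $p_1,\ldots,p_k$. Every divisor on $\tX$
is linearly equivalent to some $H-\mu E$, where $H$ is supported on the toric
boundary and $E$ is the exceptional curve over $[1,1,1]$. Its space of
sections is $L_\Delta(\mu)$, where $\Delta$ is the possibly empty or
degenerate rational polygon of $H$. Apply this to the divisors $\pi^*D$.

For~(iii), note that each $\tX(a,b,c)$ is split over $\QQ$, and that passing
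to the strict transform under $\pi$ does not increase the self-intersection
number of a curve.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:curves}]
Choose a morphism $B \to \PP^2$ over $\QQ$ that is birational onto its image,
and repeatedly blow up the image of a fixed rational point of $B$. Each
blow-up lowers the self-intersection number of the image curve. We arrive at
a surface split over $\QQ$ on which this number is at most $-k$. By
Theorem~\ref{thm:main}, some $\tX(a,b,c)$ contains a curve $C$ birational to
$B$ with $C^2 \le -k$.

Since $B$ has positive genus, $C$ is neither a toric boundary curve nor the
exceptional curve over $[1,1,1]$. So it is defined by an irreducible Laurent
polynomial $f$ with a two-dimensional Newton polygon $\Delta$. Let $\mu$ be
the multiplicity of $f$ at $(1,1)$. Blow up toric fixed points until the fan
refines the normal fan of $\Delta$. The strict transform $C'$ of $C$ then
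satisfies
$$
\vol(\Delta)-\mu^2 \ = \ (C')^2 \ \le \ C^2 \ \le \ -k,
$$
and $L_\Delta(\mu)$ is the space of sections of $C'$. As $C'$ is irreducible
of negative self-intersection, this space is spanned by $f$.
\end{proof}

\end{document}
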